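\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\Aut}{Aut}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\overline{K}}
\newcommand{\lPrimes}{\mathfrak{Primes}^{(l')}}
\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\isomto}{\xrightarrow{\sim}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newtheorem*{ST}{Sa\"idi--Tamagawa}
\newtheorem*{CS}{Corato--Sa\"idi}
\newtheorem*{LN}{Lubotzky--Neftin}
\newtheorem*{IsomForm}{Sylow Isom-Form}
\newtheorem*{HomForm}{Sylow Hom-Form}

\theoremstyle{definition}
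\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{The Sylow Hom-Form and Isom-Form of Birational Anabelian Geometry for Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sa\"idi and Tamagawa showed that a number field $K$ is determined by $G_K^3$, the maximal $3$-step solvable quotient of its absolute Galois group. We show that a \textbf{single Sylow subgroup} suffices. For every prime number $l$, an $l$-Sylow subgroup of $G_K^3$, regarded as a pro-$l$ group with no further structure, determines $K$, and so does each of its open subgroups. This holds \textbf{unconditionally} for all number fields. We obtain it together with a Hom-form, which characterises, for $m \ge 3$, the homomorphisms from an $l$-Sylow subgroup of $G_K^m$ to $G_L^m$ that come from embeddings of fields.
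\end{abstract}

\section*{Notation and Definitions}
\begin{itemize}
\item Throughout, $l$ is a prime number ($l=2$ is allowed) and $K$, $L$ are number fields.
\item A prime of an algebraic extension $E$ of $\Q$ always means a non-archimedean prime, and $\lPrimes_E$ is the set of primes of $E$ not dividing $l$. The decomposition group of $\p$ is written $D_\p$, and the norm of a prime $v$ of a number field is written $Nv$.
\item Subgroups of profinite groups are closed and homomorphisms are continuous. We put $[g,x]=gxg^{-1}x^{-1}$, and $N_G(H)$ is the normaliser of $H$ in $G$.
\item The closed derived series of a profinite group $G$ is $G=G[0] \supseteq G[1] \supseteq \cdots$, and $G^m=G/G[m]$. The fixed field of $G_K[m]$ in $\K$ is $K_m$, so that $G_K^m=G(K_m/K)$.
\item A subgroup $H$ of $G$ is \emph{$l$-open} if $l^\infty \nmid [G:H]$. Thus the $l$-open pro-$l$ subgroups of $G$ are the open subgroups of its $l$-Sylow subgroups.
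\item For $m \ge 2$ we write the abelian group $G_K^m[m-1]$ as $M_K^m \times C_K^m$, with $M_K^m$ pro-$l$ and $C_K^m$ of order prime to $l$. The fixed field $K_{m,l}$ of $C_K^m$ is the maximal abelian pro-$l$ extension of $K_{m-1}$.
\item $\chi$ is the $l$-adic cyclotomic character, and $\lambda=\log_l \chi$.
\item For a number field $E$, $Y_E$ is the maximal abelian pro-$l$ quotient of $G_E$, and $V_E$ is the Galois group of the composite of all $\Z_l$-extensions of $E$, tensored with $\Q_l$. Both are written additively and carry an action of $\Aut(E)$. An embedding of number fields $\iota: E \inj N$ induces a surjection $\iota^*: V_N \surj V_E$.
\item For $m \ge 2$, $\E_K^m$ is the set of totally imaginary finite Galois extensions of $K$ inside $K_{m-1}$. Their union is $K_{m-1}$. If $E \in \E_K^m$ then $E^{\ab} \subseteq K_m$, so there is a surjection $G(K_m/E) \surj Y_E$, written $x \mapsto [x]_E$. These maps identify $M_K^m$ with $\varprojlim_E Y_E$.
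\item An embedding $\tau: L_m \inj K_m$ with $\tau(L) \subseteq K$ induces a homomorphism $\tau^*: G_K^m \to G_L^m$ with open image, defined by $\tau \circ \tau^*(g)=g \circ \tau$. For $n \ge m$ we also regard $\tau^*$ as a homomorphism on $G_K^n$.
\end{itemize}

\section*{Introduction}

By the theorem of Neukirch and Uchida (\cite{Neu}, \cite{UchidaIsom}), every isomorphism between absolute Galois groups of number fields comes from an isomorphism of fields. The maximal abelian quotient is too small for such a statement \cite{Onabe}, but finitely many solvable steps are enough \cite{S-T}:
\begin{ST}
If $G_K^3 \cong G_L^3$, then $K \cong L$. Moreover, for $m \ge 2$, an isomorphism $G_K^m \isomto G_L^m$ that lifts to an isomorphism $G_K^{m+3} \isomto G_L^{m+3}$ comes from a unique isomorphism of fields.
\end{ST}
The decomposition groups are located in \cite{S-T} by means of $(\star_l)$-subgroups, which are the open subgroups of their $l$-Sylow subgroups at primes not dividing $l$. A homomorphism is said to satisfy condition $(\dagger_l)$ if it takes $(\star_l)$-subgroups to $(\star_l)$-subgroups. Refining a theorem of Uchida \cite{UchidaHom}, the following is proved in \cite{C-S}:
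\begin{CS}
Let $m \ge 2$, and let $G_K^{m+3} \to G_L^{m+3}$ be a homomorphism whose image contains $G_L^{m+3}[m-1]$. If the induced map $G_K^m \to G_L^m$ satisfies $(\dagger_l)$ for every prime number $l$, then it comes from a unique embedding $L_m \inj K_m$.
\end{CS}
Uchida conjectured that open homomorphisms of absolute Galois groups need no local condition. This has recently been proved in \cite{OAI}, and Mao \cite{Mao} has given a finite-step version with a loss of two steps.

These theorems use the Galois group at all prime numbers at once, and one may ask how much of the field is visible at one prime $l$. Pop asked whether the Sylow subgroups of $G_K$, whose structure is studied in \cite{BJN}, determine $K$. They do not \cite{L-N}:
\begin{LN}
There are non-isomorphic number fields $K$ and $L$ such that $G_K$ and $G_L$ have isomorphic $l$-Sylow subgroups for every $l$.
\end{LN}
On the side of quotients, Karshon and Shusterman \cite{K-S} treat the pro-$l$-by-cyclotomic Galois group. Shimizu \cite{Shimizu} shows that the maximal pro-$l$ quotient of $G_K$ determines $K$ when $l=2$ or $K$ has a complex place, assuming the weak $l$-adic Schanuel conjecture. He reports that a proof of that conjecture has been announced, and himself announces an unconditional result for $\mu_l \subset K$. His results leave out totally real fields when $l$ is odd.

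The main result of this paper is that Pop's question has a positive answer once $G_K$ is replaced by $G_K^3$, and that any one prime $l$ will do (see Theorem \ref{MainIsom}):
\begin{IsomForm}
Let $l$ be any prime number and $m \ge 2$. Let $P$ and $P'$ be open subgroups of $l$-Sylow subgroups of $G_K^{m+1}$ and $G_L^{m+1}$, and let $P \isomto P'$ be an isomorphism of pro-$l$ groups. Then the composite $P \isomto P' \to G_L^m$ is induced by an isomorphism of fields $\tau: L_m \isomto K_m$ with $\tau(L)=K$, and $\tau$ is unique on $L_{m,l}$. \\
In particular, an $l$-Sylow subgroup of $G_K^3$ determines $K$.
\end{IsomForm}
So every number field, totally real or not, is determined by a canonical $3$-step solvable pro-$l$ group, for each $l$. The same method describes homomorphisms, with no loss of steps (see Theorem \ref{MainHom}):
\begin{HomForm}
Let $l$ be any prime number, $m \ge 3$, and $P$ an open subgroup of an $l$-Sylow subgroup of $G_K^m$. A homomorphism $\sigma: P \to G_L^m$ is induced by an embedding $\tau: L_m \inj K_m$ with $\tau(L) \subseteq K$ if and only if $\sigma$ satisfies $(\dagger_l)$ and its image is open in an $l$-Sylow subgroup. The embedding is unique on $L_{m,l}$.
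\end{HomForm}
Neither condition in the Hom-Form can be omitted, and the extra step in the Isom-Form is necessary (Remarks \ref{NeedDagger} and \ref{NeedOpen}).

The difficulty in working at one prime is that a $(\star_l)$-subgroup at $v$ only sees the closed subgroup of $\Z_l$ generated by $\log_l Nv$. It sees neither the residue characteristic nor the Frobenius element. In \cite{Shimizu} this is overcome with transcendence theory. We use none, and instead rebuild the missing prime-to-$l$ part of the Galois group.

We first show that the derived series of $G_K^m$ cuts out a characteristic series of $P$. This lets us attach to $\sigma$ a mapping from primes of $K$ to primes of $L$. By Chebotarev's theorem, $\sigma$ must then respect conjugacy under the \emph{ambient} groups, at least after passing to the groups $Y_E$. Since $G_K^m$ is solvable, Burnside's transfer theorem turns this into an extension of $\sigma$, modulo the last step, to all of $G_K^m$. The $\Z_q$-extensions for $q \neq l$ now become available and identify residue characteristics, and linear algebra in the spaces $V_E$ produces the embedding.

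The local theory we use is that of \cite{S-T}, and condition $(\dagger_l)$ is from \cite{C-S}. Counting independent $\Z_q$-extensions is a device of Uchida \cite{UchidaHom}. Normalised Frobenius elements in $V_E$ also appear in \cite{Mao} and \cite{Shimizu}. The passage from conjugacy of elements to a single conjugation goes back to \cite{UchidaIsom}; see also \cite{Hoshi} and \cite{MST}.

\section{Structure of the Sylow Subgroups of the m-step solvable Galois Group}

We begin with the facts that we take from \cite{S-T}.

\begin{proposition}\label{Local}
\begin{enumerate}
\item For a number field $E$, the decomposition group in $G_E^{\ab}$ of a prime $v$ is isomorphic to $G_{E_v}^{\ab}$. The decomposition groups in $G_E^{\ab}$ of two distinct primes have trivial intersection.
\item Let $m \ge 2$ and let $\p$ be a prime of $K_m$ above the prime $v$ of $K$. The projection of $G_{K_v}$ to its tame quotient factors through $G_{K_v} \surj D_\p \subset G_K^m$.
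\item The group $G_K[i]/G_K[i+1]$ is infinite for every $i \ge 0$.
\end{enumerate}
\end{proposition}
\begin{proof}
See \cite{S-T}, Proposition 1.1 (i), (vi), (vii), and Proposition 1.3 with $m=1$.
\end{proof}

\begin{definition}\label{StarDef}
Let $m \ge 2$, let $F$ be a subgroup of $G_K^m$, and let $\widetilde{F}$ be its inverse image in $G_K^{m+1}$. Then $F$ is a \emph{$(\star_l)$-subgroup} if it is an extension of $\Z_l$ by $\Z_l$ and the inflation $H^2(F,\F_l) \to H^2(\widetilde{F},\F_l)$ is non-zero.
\end{definition}

\begin{proposition}\label{Star}
For $m \ge 2$, the $(\star_l)$-subgroups of $G_K^m$ are exactly the open subgroups of the $l$-Sylow subgroups of the groups $D_\p$, for $\p \in \lPrimes_{K_m}$.
\end{proposition}
\begin{proof}
See \cite{S-T}, Proposition 1.22, quoted in \cite{C-S} as Proposition 1.6.
\end{proof}

If $F \subset D_\p$ is a $(\star_l)$-subgroup and $v$ is the prime of $K$ below $\p$, we say that $F$ \emph{lies over} $v$.

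\begin{lemma}\label{StarFacts}
A $(\star_l)$-subgroup $F$ of $G_K^m$ maps injectively to $G_K^2$, has $\lambda(F) \neq 0$, and lies over only one prime of $K$. Any isomorphism between $(\star_l)$-subgroups, possibly for different fields and different $m$, commutes with $\chi$.
\end{lemma}
\begin{proof}
By Proposition \ref{Local} (2), $F$ embeds in the tame quotient of $G_{K_v}$, and hence in $G_K^2$. If $x \in F$ has image $a \in \Z_l \subset \widehat{\Z}$ in the unramified quotient, then
\begin{equation}\label{lambda}
\lambda(x)=a \log_l Nv, \qquad\text{where } \log_l Nv \neq 0.
\end{equation}
So $\lambda(F) \neq 0$. In particular $F$ has non-trivial image in $G_K^{\ab}$, and $v$ is unique by Proposition \ref{Local} (1). Finally, $F$ acts through $\chi$ on its inertia subgroup $I \cong \Z_l$, so $F[1]$ is a non-trivial subgroup of $I$. Thus $\chi|_F$ is the character by which $F$ acts on $F[1]$.
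\end{proof}

\begin{lemma}\label{V}
Let $E$ be a number field of degree $d$.
\begin{enumerate}
\item For $\Delta \subseteq \Aut(E)$, the space $V_{E^\Delta}$ is the space of $\Delta$-coinvariants of $V_E$.
\item $V_E$ is spanned by the inertia groups above $l$, and $\dim V_E \le d$. If $E$ is totally imaginary and $E_0$ is a subfield of degree $d_0$, then $\dim V_E-\dim V_{E_0} \ge (d-d_0)/2$. In particular $\dim V_E > d/2$ in this case.
\item For $w \in \lPrimes_E$, the image of $D_w$ spans a line in $V_E$, which contains a unique vector $f_w$ with $\lambda(f_w)=1$. No finite union of proper subspaces contains all the $f_w$. For $\iota: E \inj N$ and $u \in \lPrimes_N$ we have $\iota^*(f_u)=f_{\iota^{-1}(u)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is the dual of inflation-restriction for $H^1(-,\Q_l)$. By class field theory, the inertia groups above $l$ present $V_E$ as the quotient of $E \otimes \Q_l$ by the span of the logarithms of the global units. If $E$ is totally imaginary, its unit rank exceeds that of $E_0$ by at most $(d-d_0)/2$, which gives (2). As $\Z_l$-extensions are unramified at $w$, the image of $D_w$ is generated by the Frobenius element, on which $\lambda$ takes the value $\log_l Nw \neq 0$. By Chebotarev's theorem these elements are dense in a lattice of $V_E$. This gives (3).
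\end{proof}

\begin{lemma}\label{Faithful}
Let $E$ be a totally imaginary number field. Two embeddings $\iota_1,\iota_2$ of $E$ in a number field $N$ with $\iota_1^*=\iota_2^*$ are equal. In particular, no non-trivial automorphism of $E$ acts trivially on an open subgroup of $Y_E$.
\end{lemma}
\begin{proof}
We may take $N$ Galois over $\Q$. The surjection $\iota_1^*=\iota_2^*$ is invariant under both groups $G(N/\iota_j E)$, so it factors through $V_{E_0}$ with $E_0=\iota_1 E \cap \iota_2 E$. By Lemma \ref{V}, $[E_0:\Q] > [E:\Q]/2$, and so $\iota_1 E=\iota_2 E$. Then $\iota_2=\iota_1 \delta$ for some $\delta \in \Aut(E)$ acting trivially on $V_E$. The same inequality for the fixed field of $\delta$ gives $\delta=1$.
\end{proof}

\begin{lemma}\label{Bottom}
Let $m \ge 2$, $G=G_K^m$, and $b \in G \setminus G[m-1]$. For some $E \in \E_K^m$, the element $b$ acts non-trivially on the span of the image of $M_K^m$ in $V_E$.
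\end{lemma}
\begin{proof}
By Proposition \ref{Local} (3) we can choose $E \in \E_K^m$ such that $b|_E \neq 1$ and the image $\Delta$ of $G[m-2]$ in $G(E/K)$ has order greater than $4$. Put $d=[E:\Q]$. Let $W_i$ be the span in $V_E$ of the image of $G[i] \cap G(K_m/E)$, so that $W_{m-1}$ is the space in the statement. For a subspace $W$, let $[\Delta,W]$ be the span of the $(\delta-1)W$ with $\delta \in \Delta$.

For $i \le m-2$, commutators of $G[m-2]$ with $G[i] \cap G(K_m/E)$ show that $W_{i+1} \supseteq [\Delta,W_i]$. Now $W_0=V_E$, and $[\Delta,[\Delta,V_E]]=[\Delta,V_E]$ by semisimplicity. Hence $W_{m-1} \supseteq [\Delta,V_E]$. By Lemma \ref{V}, the codimension of $W_{m-1}$ is at most $d/|\Delta| < d/4$. By the same lemma, the fixed space of $b$ has codimension at least $d/4$, so it does not contain $W_{m-1}$.
\end{proof}

The next result shows that a Sylow subgroup remembers the derived series of the ambient group. This is where we need the number of steps to be finite.

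\begin{proposition}\label{Filtration}
Let $H$ be an $l$-open subgroup of $G_K^m$ and let $1 \le j \le m-1$. Then $H \cap G_K^m[m-j]$ is the largest normal subgroup of $H$ of derived length at most $j$.
\end{proposition}
\begin{proof}
Let $B$ be a normal subgroup of $H$ with $B[j]=1$. We must show that $B \subseteq G_K^m[m-j]$. Suppose first that $j=1$, and let $b \in B$. The group $M_K^m$ lies in every $l$-Sylow subgroup, so $H \cap M_K^m$ is open in it. For $x \in H \cap M_K^m$ we have $[b,x] \in B$, and so $[b,[b,x]]=1$. Therefore $(b-1)^2$ vanishes on the span of the image of $M_K^m$ in each $V_E$. Since $b$ acts there with finite order, it acts trivially, and $b \in G_K^m[m-1]$ by Lemma \ref{Bottom}.

For $j>1$, the case just treated gives $B[j-1] \subseteq G_K^m[m-1]$. We conclude by induction, applied to the images of $B$ and $H$ in $G_K^{m-1}$.
\end{proof}

To control the last step we use the following part of class field theory.

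\begin{lemma}\label{Tate}
Let $E'/E$ be a Galois extension of totally imaginary number fields, with group $\Delta$. Then $H^1(\Delta,Y_{E'})=0$, and the transfer $Y_E \to (Y_{E'})^\Delta$ is bijective.
\end{lemma}
\begin{proof}
By Tate's theorem, $G_E$ has strict cohomological dimension $2$ (\cite{NSW}, Chapter X, \S 2). Both assertions then follow from \cite{NSW}, Theorem 3.6.4.
\end{proof}

\begin{proposition}\label{Centraliser}
For $m \ge 2$, every $l$-open subgroup $H$ of $G(K_{m,l}/K)$ has trivial centraliser in $G(K_{m,l}/K)$.
\end{proposition}
\begin{proof}
Let $z$ centralise $H$, and let $E \in \E_K^m$. The image of $H_E=H \cap G(K_{m,l}/E)$ in $Y_E$ is open, so $z|_E=1$ by Lemma \ref{Faithful}. Thus $z \in M_K^m$, and it remains to see that $[z]_E=0$ for all $E$.

After replacing $E$ by a layer of its cyclotomic $\Z_l$-extension, we may assume that $H_E$ surjects onto the Galois group of that extension. Let $E'$ be the layer of degree $l^k$ over $E$. Then $[z]_{E'}$ is invariant under $G(E'/E)$, so it is the transfer of some $y \in Y_E$. It follows that $[z]_E=l^k y$. As $k$ is arbitrary, $[z]_E=0$.
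\end{proof}

\section{Homomorphisms of Sylow Subgroups}

In this section we introduce the homomorphisms to be studied, and prove a group-theoretic criterion for extending a homomorphism from a Sylow subgroup. In order to treat isomorphisms at the same time, we allow the source to have more steps than the target.

\begin{definition}\label{Admissible}
Let $n \ge m \ge 2$ and let $H$ be an $l$-open subgroup of $G_K^n$. A homomorphism $\sigma: H \to G_L^m$ satisfies \emph{condition $(\dagger_l)$} if it maps each $(\star_l)$-subgroup of $G_K^n$ contained in $H$ isomorphically onto a $(\star_l)$-subgroup of $G_L^m$. It is \emph{admissible} if
\begin{enumerate}
\item[(a)] $\sigma(H)$ is $l$-open in $G_L^m$,
\item[(b)] $\sigma(H \cap G_K^n[1]) \subseteq G_L^m[1]$, and
\item[(c)] $\sigma$ satisfies $(\dagger_l)$.
\end{enumerate}
\end{definition}

A surjection between $(\star_l)$-subgroups is bijective (\cite{C-S}, Lemma 2.4), so for $H=G_K^m$ this is condition $(\dagger_l)$ of \cite{C-S}, Definition 3.1.

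\begin{proposition}\label{Examples}
Let $n \ge m \ge 2$ and let $P$ be an $l$-open pro-$l$ subgroup of $G_K^n$. A homomorphism $\sigma: P \to G_L^m$ is admissible in each of the following cases.
\begin{enumerate}
\item $\sigma=\tau^*|_P$ for an embedding $\tau: L_m \inj K_m$ with $\tau(L) \subseteq K$.
\item $n=m$, and $\sigma$ satisfies (a) and (c).
\item $n=m+1$, $\sigma$ lifts to a homomorphism $\widetilde{\sigma}: P \to G_L^{m+1}$ with $l$-open image, and $\sigma$ is injective on each $(\star_l)$-subgroup contained in $P$.
\end{enumerate}
\end{proposition}
\begin{proof}
In case (1), conditions (a) and (b) are clear. Condition (c) holds because a finite extension of local fields induces an open injection of tame Galois groups.

In case (2), the group $\sigma(P \cap G_K^m[1])$ is normal in $\sigma(P)$ and has derived length at most $m-1$. So (b) follows from Proposition \ref{Filtration}.

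In case (3), condition (a) is clear, and (b) follows by applying the same argument to $\widetilde{\sigma}$. For (c) we argue as in \cite{C-S}, Proposition 2.5. Let $F \subset P$ be a $(\star_l)$-subgroup. Then $F'=\sigma(F)$ is an extension of $\Z_l$ by $\Z_l$, so $H^2(F',\F_l) \neq 0$. The group $\widetilde{\sigma}(F)$ splits the projection $\widetilde{F'} \surj F'$, so the inflation in Definition \ref{StarDef} is injective.
\end{proof}

For the rest of this section, $Y$ is an abelian pro-$l$ group with an action of a finite group $\Delta$, such that no $\delta \neq 1$ acts trivially on an open subgroup of $Y$. By Lemma \ref{Faithful}, we may take $Y=Y_E$ and $\Delta=G(E/L)$ for $E \in \E_L^m$.

\begin{lemma}\label{Cover}
Let $s_1,s_2: R \to Y$ be homomorphisms from a profinite group, where $s_1$ has open image. If $s_2(x) \in \Delta s_1(x)$ for all $x \in R$, then $s_2=\delta s_1$ for a unique $\delta \in \Delta$.
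\end{lemma}
\begin{proof}
The subgroups $R_\delta=\ker(s_2-\delta s_1)$ cover $R$. If $R_\delta$ and $R_{\delta'}$ are both open, then $\delta$ and $\delta'$ agree on the open subgroup $s_1(R_\delta \cap R_{\delta'})$, so $\delta=\delta'$. Hence all the $R_\delta$ but one are nowhere dense. The remaining one is closed and dense, so it equals $R$.
\end{proof}

The following fact on strongly closed subgroups of solvable groups is well known. We include the proof.

\begin{lemma}\label{Closed}
Let $T$ be a prosolvable group, $Q$ an $l$-Sylow subgroup, and $Q_0$ a subgroup of $Q$. Suppose that every element of $Q$ which is conjugate in $T$ to an element of $Q_0$ lies in $Q_0$. Then the normal closure $B$ of $Q_0$ in $T$ satisfies $B \cap Q=Q_0$.
\end{lemma}
\begin{proof}
The hypothesis passes to every quotient $T/W$, since an $l$-element of $QW$ can be conjugated into $Q$ by an element of $W$. So we may assume that $T$ is finite and use induction on its order.

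Suppose that $T$ has a normal subgroup $W \neq 1$ which has order prime to $l$ or is contained in $Q_0$. Then induction gives $B \cap Q \subseteq Q_0W \cap Q=Q_0$. Otherwise, the Fitting subgroup $O$ of $T$ is an $l$-group, so $O \subseteq Q$, and $O$ contains its own centraliser because $T$ is solvable. By hypothesis $Q_0 \cap O$ is normal in $T$, so it is trivial. As $Q_0$ is normal in $Q$, we get $[Q_0,O]=1$. Hence $Q_0 \subseteq O$, and $Q_0=1$.
\end{proof}

\begin{proposition}\label{Extension}
Let $G$ be a prosolvable group, $U$ an open normal subgroup, and $Q$ an $l$-Sylow subgroup of $U$. Let $s: Q \to Y$ be a homomorphism with open image, such that $s(y) \in \Delta s(x)$ whenever $x,y \in Q$ are conjugate in $G$. Then there are a homomorphism $\rho: G \to \Delta$, an open normal subgroup $U' \subseteq U$ of $G$, and a homomorphism $\tilde{s}: U' \to Y$ which agrees with $s$ on $Q \cap U'$, such that
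\begin{align*}
\tilde{s}(gxg^{-1}) &= \rho(g)\tilde{s}(x) && (g \in G,\ x \in U'), \\
s(gxg^{-1}) &= \rho(g)s(x) && (g \in N_G(Q),\ x \in Q).
\end{align*}
\end{proposition}
\begin{proof}
Let $R$ be an open subgroup of $Q$ and $g \in N_G(R)$. By Lemma \ref{Cover} there is a unique $\rho_R(g) \in \Delta$ with $s(gxg^{-1})=\rho_R(g)s(x)$ for all $x \in R$. The map $\rho_R$ is a homomorphism. It is continuous, as one sees by choosing $x \in R$ such that $s(x)$ has trivial stabiliser in $\Delta$.

Choose an open normal subgroup $U' \subseteq U$ of $G$ with $U' \cap N_G(Q) \subseteq \ker \rho_Q$, and put $T=QU'$. Then $Q$ is an $l$-Sylow subgroup of $T$, and
\[ N_T(Q)=Q \cdot (U' \cap N_G(Q)) \subseteq \ker \rho_Q. \]
By the hypothesis on $s$, Lemma \ref{Closed} applies to $Q_0=\ker s$. So $T$ has a normal subgroup $B$ with $B \cap Q=\ker s$. By the Frattini argument, the $l$-Sylow subgroup $QB/B \cong s(Q)$ of $T/B$ has normaliser $N_T(Q)B/B$, and is therefore central in its normaliser. The same is then true in each finite quotient of $T/B$. By Burnside's transfer theorem, $T/B$ has a normal $l$-complement. Hence $s$ extends to $T$, and we let $\tilde{s}$ be the restriction of this extension to $U'$.

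The group $R=Q \cap U'$ is an $l$-Sylow subgroup of $U'$, so a homomorphism $U' \to Y$ is determined by its restriction to $R$. Thus $\tilde{s}(gxg^{-1})=\rho_R(g)\tilde{s}(x)$ for $g \in N_G(R)$ and all $x \in U'$. Conjugation by $U'$ leaves $\tilde{s}$ unchanged, and $G=U'N_G(R)$ by the Frattini argument. So for each $g \in G$ there is a unique $\rho(g) \in \Delta$ satisfying the first formula, and $\rho$ is a homomorphism which is trivial on $U'$. The second formula holds because $\rho$, $\rho_R$ and $\rho_Q$ agree on $N_G(Q) \subseteq N_G(R)$.
\end{proof}

\section{Construction of a mapping of Primes}

In Sections 3 to 5 we fix $n \ge m \ge 2$, write $G=G_K^n$, and fix an $l$-open pro-$l$ subgroup $P$ of $G$.

We call an open normal subgroup $U$ of $G$ \emph{small} if $P \cap U$ is an $l$-Sylow subgroup of $U$. Small subgroups exist because $P$ is open in an $l$-Sylow subgroup, and an open normal subgroup of $G$ inside a small one is small. If $U$ is small then $P$ is an $l$-Sylow subgroup of $PU$, and so
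\begin{equation}\label{Move}
\text{every pro-$l$ subgroup of $PU$ has a $U$-conjugate contained in $P$.}
\end{equation}
In particular, let $u \nmid l$ be a prime of the fixed field of $U$. Then $P \cap U \cap D_\p$ contains a $(\star_l)$-subgroup for some prime $\p$ of $K_n$ above $u$.

\begin{proposition}\label{Theta}
Let $\sigma: P \to G_L^m$ be admissible. There is a unique map
\[ \theta: \lPrimes_K \to \lPrimes_L \]
such that $\sigma(F)$ lies over $\theta(v)$ for every $(\star_l)$-subgroup $F \subset P$ lying over $v$. It depends only on the composite $P \to G_L^m \surj G_L^{\ab}$.
\end{proposition}
\begin{proof}
We have just seen that some $F \subset P$ lies over any given $v$. Let $F_1,F_2 \subset P$ lie over $v$, and let $\sigma(F_i)$ lie over $w_i$. The images of $F_1$ and $F_2$ in $G_K^{\ab}$ are both open in the $l$-Sylow subgroup of $D_v$. So there are $x_i \in F_i$ with the same image in $G_K^{\ab}$ and with $\lambda(x_i) \neq 0$. By condition (b), $\sigma(x_1)$ and $\sigma(x_2)$ have the same image in $G_L^{\ab}$. This image lies in $D_{w_1} \cap D_{w_2}$, and it is non-trivial because $\lambda(\sigma(x_i))=\lambda(x_i)$ by Lemma \ref{StarFacts}. Proposition \ref{Local} (1) gives $w_1=w_2$, and shows that this prime is determined by the image of $\sigma(F_1)$ in $G_L^{\ab}$.
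\end{proof}

We call $\theta$ the \emph{mapping of primes} of $\sigma$. Its existence forces $\sigma$ to respect conjugation by elements of $G$ which lie outside $P$.

\begin{proposition}\label{Fusion}
Let $\sigma_1,\sigma_2: P \to G_L^m$ be admissible, with the same mapping of primes $\theta$. Let $E \in \E_L^m$ and $\Delta=G(E/L)$. Suppose that $x_1,x_2 \in P$ are conjugate in $G$, and that $\sigma_1(x_1)$ and $\sigma_2(x_2)$ fix $E$ pointwise. Then
\[ [\sigma_2(x_2)]_E \in \Delta \, [\sigma_1(x_1)]_E. \]
\end{proposition}
\begin{proof}
Let $N/E$ be a finite abelian $l$-extension which is Galois over $L$. As $\Delta$ is finite, it is enough to show, for every such $N$, that $\sigma_1(x_1)$ and $\sigma_2(x_2)$ are conjugate in $G(N/L)$. Choose a small $U$ such that both groups $\sigma_i(P \cap U)$ act trivially on $N$.

Let $S \subset \lPrimes_L$ be the finite set of primes that ramify in $N$, and let $Z \subset V_E$ be the union of the lines $\Q_l f_w$ for $w$ above $S$. Since $\dim V_E \ge 2$, the set $Z$ is closed and nowhere dense. The image of $\sigma_1(P \cap U)$ in $V_E$ is open by condition (a). So there are $x \in x_1(P \cap U)$ and a small $U' \subseteq U$ such that the image of $\sigma_1(x(P \cap U'))$ in $V_E$ does not meet $Z$.

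By Chebotarev's theorem, there is $\p \in \lPrimes_{K_n}$ such that the image of $D_\p$ in $G/U'$ is generated by $x$. Let $v$ be the prime of $K$ below $\p$, let $F_1$ be an $l$-Sylow subgroup of $D_\p$, and choose $z_1 \in F_1 \cap xU'$. By \eqref{Move}, after conjugating by $U'$ we may assume that $F_1 \subset P$.

Choose $g \in G$ with $gx_1g^{-1}=x_2$. The image of $gF_1g^{-1}$ in $G/U$ is generated by $x_2$. By \eqref{Move} again, there is $h \in Ug$ with $F_2=hF_1h^{-1} \subset P$. Put $z_2=hz_1h^{-1}$. Then $z_i \in x_i(P \cap U)$, so $\sigma_i(z_i)$ and $\sigma_i(x_i)$ agree on $N$ for $i=1,2$.

Both $F_i$ lie over $v$. Hence $\sigma_i(F_i) \subset D_{\q_i}$ for primes $\q_1,\q_2$ of $L_m$ above the same prime $\theta(v)$. The image of $\sigma_1(z_1)$ in $V_E$ lies on the line $\Q_l f_w$ with $w=\q_1|_E$, and it is not in $Z$. Therefore $\theta(v)$ is unramified in $N$. By Lemma \ref{StarFacts},
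\[ \lambda(\sigma_1(z_1))=\lambda(z_1)=\lambda(z_2)=\lambda(\sigma_2(z_2)). \]
By \eqref{lambda}, the elements $\sigma_i(z_i)$ thus act on $N$ as the same power of the Frobenius elements at the $\q_i$. These Frobenius elements are conjugate in $G(N/L)$.
\end{proof}

\section{Existence in the Sylow Hom-Form}

Throughout this section, $\sigma: P \to G_L^m$ is admissible and $\theta$ is its mapping of primes. We first extend $\sigma$, modulo the last step, to the whole of $G$.

\begin{proposition}\label{Rho}
There is a homomorphism $\rho: G \to G_L^{m-1}$ which agrees on $P$ with $\sigma$ modulo $G_L^m[m-1]$, and which has the following properties for every $E \in \E_L^m$.
\begin{enumerate}
\item For some small $U$ with $\sigma(P \cap U) \subseteq G(L_m/E)$, the map $x \mapsto [\sigma(x)]_E$ on $P \cap U$ extends to a homomorphism $s_E: U \to Y_E$, and $s_E(gxg^{-1})=\rho(g)s_E(x)$ for $g \in G$ and $x \in U$.
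\item For every small $U$ with $\sigma(P \cap U) \subseteq G(L_m/E)$, we have $[\sigma(gxg^{-1})]_E=\rho(g)[\sigma(x)]_E$ for $g \in N_G(P \cap U)$ and $x \in P \cap U$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $E$ and a small $U$ with $\sigma(P \cap U) \subseteq G(L_m/E)$. By Proposition \ref{Fusion} with $\sigma_1=\sigma_2=\sigma$, we may apply Proposition \ref{Extension} to $Q=P \cap U$ and $s(x)=[\sigma(x)]_E$. We obtain $\rho_E: G \to G(E/L)$ satisfying (2) for this $U$, and (1) for a smaller one.

Perform this construction for $E_1 \subseteq E_2$, with any choices of $U$. The map $s_{E_1}$ and the composite of $s_{E_2}$ with $Y_{E_2} \to Y_{E_1}$ agree on a Sylow subgroup of their common domain, and hence on all of it. So $\rho_{E_1}(g)$ and $\rho_{E_2}(g)|_{E_1}$ agree on an open subgroup of $Y_{E_1}$, and are equal by Lemma \ref{Faithful}. Thus the $\rho_E$ are independent of choices and define $\rho$. An element $g \in P$ normalises $P \cap U$, so (2) and Lemma \ref{Faithful} give $\rho(g)|_E=\sigma(g)|_E$.
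\end{proof}

For each $E \in \E_L^m$ we choose $U$ as in (1), and denote its fixed field by $E'$. Note that $\rho(U)$ acts trivially on $E$. The map $s_E$ has open image, so it induces a linear surjection
\[ A_E: V_{E'} \surj V_E, \qquad A_E \circ g=\rho(g) \circ A_E \quad (g \in G). \]

\begin{proposition}\label{RhoLocal}
Let $v \in \lPrimes_K$.
\begin{enumerate}
\item For every $E \in \E_L^m$ and every prime $u$ of $E'$ above $v$, we have $A_E(f_u)=f_w$ for some prime $w$ of $E$ above $\theta(v)$.
\item For every prime $\p$ of $K_n$ above $v$, we have $\rho(D_\p) \subseteq D_\q$ for some prime $\q$ of $L_{m-1}$ above $\theta(v)$.
\end{enumerate}
Furthermore, $\rho$ has open image.
\end{proposition}
\begin{proof}
Choose $\p$ above $u$, a $(\star_l)$-subgroup $F \subseteq P \cap U \cap D_\p$, and $x \in F$ with $\lambda(x) \neq 0$. Then $y=s_E(x)=[\sigma(x)]_E$ lies in the decomposition group in $Y_E$ of a prime $w$ above $\theta(v)$, and $\lambda(y)=\lambda(x)$. Passing to $V_E$ and dividing by $\lambda(x)$ gives (1).

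For $d \in D_\p$, the commutator $[d,x]$ lies in the inertia group of $\p$ in $U$. As $u \nmid l$, that group has finite image in any abelian pro-$l$ quotient of $U$. So $\rho(d)y-y=s_E([d,x])$ is torsion. Since $y$ is not torsion, the decomposition groups of $w$ and $\rho(d)w$ in $Y_E$ have a non-zero element in common. By Proposition \ref{Local} (1), $\rho(d)w=w$. After conjugating, we see that for every $\p$ above $v$ and every $E$, the group $\rho(D_\p)$ fixes one of the finitely many primes of $E$ above $\theta(v)$. Part (2) follows by compactness.

Finally, let $L' \subset L_{m-1}$ be a finite extension of $L$ fixed by $\rho(G)$, and put $L''=L'(\sqrt{-1})$. The fixed field $K''$ of $\rho^{-1}(G(L_{m-1}/L''))$ has degree at most $2$ over $K$. For $E \supseteq L''$, the surjection $V_{E'} \surj V_E \surj V_{L''}$ is invariant under $G(E'/K'')$, so it factors through $V_{K''}$. Lemma \ref{V} gives $[L'':\Q] < 4[K:\Q]$. Hence the fixed field of $\rho(G)$ is finite over $L$.
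\end{proof}

We can now use prime numbers other than $l$, although $\sigma$ itself is defined only on a pro-$l$ group. We will assume that
\begin{equation}\label{Hyp}
m \ge 3, \qquad \text{or} \qquad m=2 \ \text{ and } \ \ker \sigma=P \cap G[2].
\end{equation}

\begin{proposition}\label{ResChar}
Assume \eqref{Hyp}. For every prime number $q \neq l$ there is a prime $v$ of $K$ above $q$ such that $\theta(v)$ is also above $q$.
\end{proposition}
\begin{proof}
Suppose first that $m \ge 3$. Write $V_{E,q}$ for the space defined like $V_E$ with $q$ in place of $l$. Let $E=L(\mu_{l^k})$ with $k \ge 2$, and let $N$ be the fixed field of $\rho^{-1}(G(L_{m-1}/E))$. Since $E^{\ab} \subseteq L_2 \subseteq L_{m-1}$ and $\rho$ has open image, $\rho$ induces a surjection $V_{N,q} \surj V_{E,q}$. The source is spanned by the inertia groups above $q$. By Proposition \ref{RhoLocal} (2), $V_{E,q}$ is therefore spanned by the decomposition groups of the primes of $E$ above the finite set $\{\theta(v) : v \mid q\}$.

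These primes do not divide $l$, so their number is bounded independently of $k$. If none of them divides $q$, each spans at most a line. For large $k$ this contradicts $\dim V_{E,q} > [E:\Q]/2$.

Suppose now that $m=2$ and $\ker \sigma=P \cap G[2]$. We claim that the map $G_K^{\ab} \to G_L^{\ab}$ given by $\rho$ is injective. Granting this, let $v$ be above $q$. By Propositions \ref{Local} (1) and \ref{RhoLocal} (2), the group $G_{K_v}^{\ab}$ embeds in $G_{L_{\theta(v)}}^{\ab}$. So the latter contains $\Z_q^2$, and $\theta(v)$ is above $q$ by local class field theory.

To prove the claim, let $g \in \ker \rho$. Fix a small $U_0$, put $B=U_0 \cap G[1]$, and let $x \in P \cap B$. Let $E \in \E_L^2$. By condition (b), $\sigma(P \cap B)$ acts trivially on $E$. By compactness there is an open normal subgroup $U$ of $G$, with $B \subseteq U \subseteq U_0$, such that $\sigma(Q)$ acts trivially on $E$, where $Q=P \cap U$. The group $U/B$ is abelian, so $QB$ is normal in $G$, and the Frattini argument gives $G=B\,N_G(Q)$.

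Choose $g_E \in Bg \cap N_G(Q)$. Then $\rho(g_E)=1$, and by Proposition \ref{Rho} (2) the element $y_E=[g_E,x]$ of $P \cap G[1]$ satisfies $[\sigma(y_E)]_E=0$. Now $y_E \equiv [g,x]$ modulo $G[2]$, so the element $\sigma(y_E) \in M_L^2$ does not depend on $E$. It vanishes in every $Y_E$, so it is trivial, and hence $[g,x] \in G[2]$. Thus $g$ centralises the image of $P \cap B$ in $G_K^2$, which is open in $M_K^2$. By Lemma \ref{Bottom}, $g \in G[1]$.
\end{proof}

\begin{theorem}\label{Existence}
Assume \eqref{Hyp}. There is an embedding $\tau: L_m \inj K_m$ with $\tau(L) \subseteq K$ such that $\sigma$ and $\tau^*|_P$ agree modulo $G_L^m[m-1]$.
\end{theorem}
\begin{proof}
Fix $E \in \E_L^m$. Let $N \subset \K$ be a finite Galois extension of $\Q$ containing $E'$ and a copy of $E$, and let $A$ be the composite $V_N \surj V_{E'} \surj V_E$.

Let $q \neq l$ be a prime number. By Propositions \ref{ResChar} and \ref{RhoLocal} (1), there are primes $u$ of $N$ and $w$ of $E$, both above $q$, with $A(f_u)=f_w$. Since $G(N/\Q)$ is transitive on the primes above $q$, some embedding $\iota: E \inj N$ has $\iota^{-1}(u)=w$. Then $f_u \in \ker(A-\iota^*)$. By transitivity again, the finitely many subspaces
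\[ \gamma \ker(A-\iota^*), \qquad \gamma \in G(N/\Q),\quad \iota: E \inj N, \]
together contain $f_u$ for every $u \in \lPrimes_N$. By Lemma \ref{V} (3), one of them is all of $V_N$. So $A=\iota_E^*$ for an embedding $\iota_E$, which is unique by Lemma \ref{Faithful}.

For $g \in G_K$ we have
\[ (g \circ \iota_E)^*=A \circ g^{-1}=\rho(g)^{-1} \circ A=(\iota_E \circ \rho(g))^*, \]
and so $g \circ \iota_E=\iota_E \circ \rho(g)$. As noted in the proof of Proposition \ref{Rho}, the maps $s_E$ are compatible when $E$ grows. By uniqueness, so are the $\iota_E$. They therefore define an embedding $\tau: L_{m-1} \inj \K$ with $g \circ \tau=\tau \circ \rho(g)$ for all $g \in G_K$. In particular $\tau(L) \subseteq K$. Any extension of $\tau$ to $L_m$ takes values in $K_m$, and has the required property by Proposition \ref{Rho}.
\end{proof}

\section{Uniqueness in the Sylow Hom-Form}

We show first that an admissible homomorphism is determined up to conjugation by its mapping of primes. This will recover the step lost in Theorem \ref{Existence}.

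\begin{theorem}\label{Conjugate}
Two admissible homomorphisms $\sigma_1,\sigma_2: P \to G_L^m$ with the same mapping of primes are conjugate by an element of $G_L^m$.
\end{theorem}
\begin{proof}
For $E \in \E_L^m$, let $P_E$ be the open normal subgroup of those $x \in P$ for which both $\sigma_i(x)$ act trivially on $E$. By Proposition \ref{Fusion} with $x_1=x_2$, and Lemma \ref{Cover}, there is a unique $\delta_E \in G(E/L)$ with $[\sigma_2(x)]_E=\delta_E[\sigma_1(x)]_E$ on $P_E$. By Lemma \ref{Faithful} the $\delta_E$ are compatible. After conjugating $\sigma_1$ by a common lift of them, we have
\begin{equation}\label{Agree}
[\sigma_1(x)]_E=[\sigma_2(x)]_E \qquad (E \in \E_L^m,\ x \in P_E).
\end{equation}
Let $g \in P$. Applying \eqref{Agree} to $gxg^{-1}$ shows that $\sigma_1(g)$ and $\sigma_2(g)$ agree on an open subgroup of $Y_E$, and hence on $E$. Thus $c(g)=\sigma_2(g)\sigma_1(g)^{-1}$ is a $1$-cocycle of $P$ with values in $G_L^m[m-1]=M_L^m \times C_L^m$.

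Put $P'=P_{L(\sqrt{-1})}$. For $E \ni \sqrt{-1}$, the cocycle $g \mapsto [c(g)]_E$ on $P'$ vanishes on $P_E$ by \eqref{Agree}. So it comes from $P'/P_E$, which is a subgroup of $G(E/L(\sqrt{-1}))$, and it is a coboundary by Lemma \ref{Tate}. The elements of $Y_E$ of which it is the coboundary form a non-empty compact set, and these sets form an inverse system. An element of their limit lies in $M_L^m$. Conjugating $\sigma_1$ accordingly, we may assume that $\sigma_1$ and $\sigma_2$ agree on $P'$ modulo $C_L^m$.

For $g \in P$, the element $\sigma_1(g)^{-1}\sigma_2(g)$ now centralises $\sigma_1(P')$ modulo $C_L^m$. It lies in $C_L^m$ by Proposition \ref{Centraliser}. So $\sigma_1$ and $\sigma_2$ differ by a cocycle of the pro-$l$ group $P$ with values in $C_L^m$. Since $C_L^m$ has order prime to $l$, this cocycle is a coboundary.
\end{proof}

\begin{theorem}\label{Unique}
Let $\tau_1,\tau_2: L_m \inj K_m$ be embeddings which send $L$ into $K$. If $\tau_1^*$ and $\tau_2^*$ agree on $P$, then $\tau_1$ and $\tau_2$ agree on $L_{m,l}$.
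\end{theorem}
\begin{proof}
Let $E \in \E_L^m$, and choose $N \in \E_K^m$ containing $\tau_1(E)$ and $\tau_2(E)$. The image of $P \cap G(K_n/N)$ spans $V_N$, so the two induced maps $V_N \to V_E$ are equal. By Lemma \ref{Faithful}, $\tau_1$ and $\tau_2$ agree on $E$, and in particular on $L$. Therefore $\tau_2=\tau_1 \gamma$ for some $\gamma \in G_L^m$, which centralises $\tau_1^*(P)$. By Proposition \ref{Centraliser}, $\gamma \in C_L^m$.
\end{proof}

\section{The Sylow Hom-Form}

We now combine the results of the last two sections.

\begin{proposition}\label{Geometric}
Let $n \ge m \ge 2$, let $P$ be an $l$-open pro-$l$ subgroup of $G=G_K^n$, and let $\sigma: P \to G_L^m$ be an admissible homomorphism satisfying \eqref{Hyp}. Then $\sigma=\tau^*|_P$ for an embedding $\tau: L_m \inj K_m$ with $\tau(L) \subseteq K$, which is unique on $L_{m,l}$.
\end{proposition}
\begin{proof}
Let $\tau_0$ be the embedding of Theorem \ref{Existence}. By Proposition \ref{Examples} (1), $\tau_0^*|_P$ is admissible. It agrees with $\sigma$ modulo $G_L^m[1]$, so the two have the same mapping of primes by Proposition \ref{Theta}. By Theorem \ref{Conjugate}, $\sigma=\gamma^{-1}(\tau_0^*|_P)\gamma$ for some $\gamma \in G_L^m$, and we take $\tau=\tau_0\gamma$. Uniqueness is Theorem \ref{Unique}.
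\end{proof}

\begin{theorem}\label{MainHom}
Let $K,L$ be number fields, $l$ a prime number, $m \ge 3$, and $P$ an open subgroup of an $l$-Sylow subgroup of $G_K^m$. For a homomorphism $\sigma: P \to G_L^m$, the following are equivalent:
\begin{enumerate}
\item $\sigma$ satisfies $(\dagger_l)$, and $\sigma(P)$ is open in an $l$-Sylow subgroup of $G_L^m$.
\item There is an embedding of fields $\tau: L_m \inj K_m$ such that $\tau(L) \subseteq K$ and $\tau\sigma(g)=g\tau$ for all $g \in P$.
\end{enumerate}
Furthermore, the restriction of $\tau$ to $L_{m,l}$ is uniquely determined.
\end{theorem}
\begin{proof}
Proposition \ref{Examples} (1) shows that (2) implies (1). If (1) holds, then $\sigma$ is admissible by Proposition \ref{Examples} (2), and Proposition \ref{Geometric} applies.
\end{proof}

With one more step, $(\dagger_l)$ can be replaced by the injectivity condition used in \cite{C-S}.

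\begin{corollary}\label{Injective}
Let $m \ge 3$, let $P$ be an open subgroup of an $l$-Sylow subgroup of $G_K^{m+1}$, and let $P \to G_L^{m+1}$ be a homomorphism with $l$-open image. Its composite with $G_L^{m+1} \surj G_L^m$ has the form $\tau^*|_P$ if and only if this composite is injective on every $(\star_l)$-subgroup contained in $P$.
\end{corollary}
\begin{proof}
Combine Proposition \ref{Examples} (1) and (3) with Proposition \ref{Geometric}.
\end{proof}

The theorem also applies to every group between $P$ and $G_K^m$.

\begin{corollary}\label{Bigger}
Let $m \ge 3$, let $H$ be any $l$-open subgroup of $G_K^m$, and let $\sigma: H \to G_L^m$ have $l$-open image and satisfy $(\dagger_l)$. Then there is an embedding $\tau: L_m \inj K_m$ with $\tau(L) \subseteq K$ such that $\tau\sigma(h)=h\tau$ on $L_{m,l}$ for all $h \in H$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{MainHom} to an $l$-Sylow subgroup $P$ of $H$. Let $U$ be open and normal in $H$. For $h \in N_H(P \cap U)$, the element $\sigma(h)^{-1}\tau^*(h)$ centralises $\sigma(P \cap U)$, so it lies in $C_L^m$ by Proposition \ref{Centraliser}. Since $H=U\,N_H(P \cap U)$ for every $U$, these elements $h$ are dense in $H$.
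\end{proof}

\begin{remark}\label{NeedDagger}
Condition $(\dagger_l)$ cannot be omitted from Theorem \ref{MainHom}, even for automorphisms; related examples for the full group are given in \cite{Mao}. Let $m \ge 2$, and let $\Lambda$ be the prime-to-$l$ part of $G_K^{m-1}[m-2]$. It is non-trivial, since for $q \neq l$ finite $q$-groups of every derived length occur as Galois groups over $K$. We have $M_K^m=(M_K^m)^\Lambda \times M'$ with $(M')^\Lambda=0$, and so $H^2(G_K^{m-1},M')=0$. Hence $M'$ has a complement in $G_K^m$.

Multiplication by $1+l$ on $M'$, together with the identity on the complement, is an automorphism of $G_K^m$ preserving each $l$-Sylow subgroup. By Lemma \ref{Bottom}, $M'$ has non-zero image in some $V_E$. On the other hand, an automorphism of $K_m$ which preserves $K$ has a power which is trivial on $E$, and hence on $V_E$. So our automorphism of the Sylow subgroup is not of the form $\tau^*$.
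\end{remark}

\begin{remark}\label{NeedOpen}
The condition on the image cannot be omitted either. Let $p_1,p_2,\dots$ be the prime numbers. The Kummer cocycle of $\prod_j p_j^{l^j} \in \varprojlim_k K^\times/K^{\times l^k}$ defines a homomorphism $G_K^2 \to \Z_l \rtimes \Z_l^\times$ which is injective on every $(\star_l)$-subgroup. For any number field $L$, a $(\star_l)$-subgroup $F'$ of $G_L^m$ is isomorphic to $\Z_l \rtimes \chi(F')$. If $P$ is chosen so that $\chi(P) \subseteq \chi(F')$, we obtain a homomorphism $P \to F' \subset G_L^m$ satisfying $(\dagger_l)$.
\end{remark}

\section{The Sylow Isom-Form}

For isomorphisms, all the conditions of the previous sections hold automatically.

\begin{theorem}\label{MainIsom}
Let $K,L$ be number fields, $l$ a prime number, and $m \ge 2$. Let $P$ and $P'$ be open subgroups of $l$-Sylow subgroups of $G_K^{m+1}$ and $G_L^{m+1}$, and let $\widetilde{\sigma}: P \isomto P'$ be an isomorphism of pro-$l$ groups. Then there is an isomorphism of fields $\tau: L_m \isomto K_m$ such that $\tau(L)=K$ and $\tau\widetilde{\sigma}(g)=g\tau$ on $L_m$ for all $g \in P$. Furthermore, the restriction of $\tau$ to $L_{m,l}$ is uniquely determined.
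\end{theorem}
\begin{proof}
Let $\sigma: P \to G_L^m$ be the composite of $\widetilde{\sigma}$ with the projection. By Proposition \ref{Filtration}, the groups $P \cap G_K^{m+1}[m]$ and $P' \cap G_L^{m+1}[m]$ are the largest abelian normal subgroups of $P$ and $P'$. They therefore correspond under $\widetilde{\sigma}$, and
\[ \ker \sigma=P \cap G_K^{m+1}[m]. \]
In particular \eqref{Hyp} holds. By Lemma \ref{StarFacts}, $\sigma$ is injective on every $(\star_l)$-subgroup contained in $P$, so it is admissible by Proposition \ref{Examples} (3). Proposition \ref{Geometric} gives an embedding $\tau$ inducing $\sigma$, unique on $L_{m,l}$, with $\tau(L) \subseteq K$. The same argument for $\widetilde{\sigma}^{-1}$ embeds $K$ in $L$. Comparing degrees gives $\tau(L)=K$, and then $\tau(L_m)=K_m$.
\end{proof}

\begin{corollary}\label{Type}
For number fields $K,L$ and any one prime number $l$, the following are equivalent:
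\begin{enumerate}
\item $K \cong L$.
\item The $l$-Sylow subgroups of $G_K^3$ and $G_L^3$ are isomorphic.
\item Some $l$-open subgroup of $G_K^3$ is isomorphic to an $l$-open subgroup of $G_L^3$.
\end{enumerate}
\end{corollary}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3). An isomorphism as in (3) restricts to an isomorphism of $l$-Sylow subgroups, to which we apply Theorem \ref{MainIsom} with $m=2$.
\end{proof}

\begin{remark}
By Remark \ref{NeedDagger}, the integer $m+1$ in Theorem \ref{MainIsom} cannot be replaced by $m$. By \cite{Onabe}, the integer $3$ in Corollary \ref{Type} cannot be replaced by $1$. We do not know whether it can be replaced by $2$.
\end{remark}

\begin{remark}
There is no conflict with \cite{L-N}. For the pairs of fields found there, one pro-$l$ subgroup of $G_\Q$ is a Sylow subgroup of both $G_K$ and a conjugate of $G_L$. Corollary \ref{Type} says that its images in $G_K^3$ and $G_L^3$ are nevertheless not isomorphic, for any $l$. Our method does not decide whether every automorphism of a Sylow subgroup of $G_\Q$ itself comes from $G_\Q$, nor whether the maximal pro-$l$ quotient of $G_K$ determines a totally real field $K$ when $l$ is odd.
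\end{remark}

\end{document}
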